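\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,times}

\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill\rule{2mm}{2mm}\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1: }}{\hfill\rule{2mm}{2mm}\medskip}
\newtheorem{fact}{Fact}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\clp}{\mathsf{CLP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\aug}{\mathsf{Augment}}

\title{$(1,\epsilon)$-Restricted Max-Min Fair Allocation without Alternating Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $(1,\epsilon)$-restricted max-min fair allocation problem, each item has weight $1$ or $\epsilon$, each agent wants some of the items, and the goal is to maximize the smallest total weight that an agent receives.
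Chan, Tang and Wu~\cite{CTW} proved that the configuration-LP of this problem has integrality gap at most $3$.
They developed their proof into a polynomial-time $9$-approximation algorithm, whose ratio tends to $3+2\sqrt2$ as $\epsilon\to0$.

We give simpler proofs of both results.
The integrality gap follows from a one-paragraph induction, which shows that a matching can be enlarged even if a small set of items is forbidden.
Running the induction on many agents at once gives a recursive polynomial-time algorithm with ratio $5$ for every $\epsilon$.
The proofs use no alternating trees, layers, lexicographic signatures or topology.
\end{abstract}

\section{Introduction}

An instance of the \emph{restricted max-min fair allocation problem} has a set $A$ of $n$ agents and a set $B$ of $m$ items.
Item $j$ has weight $w_j>0$, and agent $i$ is interested in a set $B_i\subseteq B$.
A \emph{$T$-allocation} gives every agent $i$ a subset of $B_i$ of total weight at least $T$, using no item twice.
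We write $\opt$ for the largest $T$ for which one exists.

Two relaxations are standard.
The \emph{assignment-LP} with target $T$ asks for $x_{ij}\ge0$ such that $\sum_{j\in B_i}w_jx_{ij}\ge T$ for each agent $i$ and $\sum_i x_{ij}\le1$ for each item $j$.
The second relaxation is due to Bansal and Sviridenko~\cite{BS}.

\begin{definition}[Configuration-LP]
Let $C(i,T)$ be the family of subsets of $B_i$ of weight at least $T$.
The program $\clp(T)$ asks for $x_{i,S}\ge0$, where $i\in A$ and $S\in C(i,T)$, such that
\[
\sum_{S\in C(i,T)}x_{i,S}\ge1\quad\forall i\in A,
\qquad\qquad
\sum_{i,S:\,j\in S}x_{i,S}\le1\quad\forall j\in B.
\]
Its \emph{integrality gap} is $T^*/\opt$, where $T^*$ is the largest feasible target.
\end{definition}

A solution of $\clp(T)$ yields the solution $x_{ij}=\sum_{S\ni j}x_{i,S}$ of the assignment-LP.
Asadpour, Feige and Saberi~\cite{AFS} bounded the integrality gap by $4$, using Haxell's alternating trees for hypergraph matchings~\cite{Hax95}.
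Their local search was made quasi-polynomial by Pol\'a\v{c}ek and Svensson~\cite{PS}, and polynomial, with a larger ratio, by Annamalai, Kalaitzis and Svensson~\cite{AKS}.

\subsection{The $(1,\epsilon)$-Restricted Allocation Problem}

From now on every item is \emph{heavy}, with weight $1$, or \emph{light}, with weight $\epsilon\in(0,1)$.
For this case Chan, Tang and Wu~\cite{CTW} proved an integrality gap of at most $3$.
From that proof they derived a $(3+4\epsilon)$-approximation in time $n^{O(\frac1\epsilon\log n)}$, and a polynomial-time $9$-approximation whose ratio tends to $3+2\sqrt2\approx5.83$ as $\epsilon\to0$.
They also showed that ratios below $2$ are NP-hard for $\epsilon\le\frac12$.
That reduction is short and independent of the rest, and we do not revisit it.

\subsection{Summary of Results}

\begin{theorem}[Integrality Gap]\label{th:gap}
For every $(1,\epsilon)$-restricted instance, if $\clp(T)$ is feasible then $\opt\ge T/3$.
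\end{theorem}

The proof in~\cite{CTW} modifies the LP solution, grows an alternating tree from one unmatched agent, contracts the tree, and shows termination with a signature vector.
We instead strengthen the statement to be proved: \emph{some} further agent can be matched, even if new edges must avoid a set of items that is small compared with the number of unmatched agents.
This follows by induction on the size of the matching (Lemma~\ref{lem:aug}).

Both algorithmic results then come from one recursive procedure, which follows the same induction.

\begin{theorem}[Quasi-Polynomial-Time Approximation]\label{th:quasi}
Instances with $\opt>0$ can be approximated within $3+4\epsilon/\opt$ in time
$\poly(n,m)\cdot n^{O(\frac1\epsilon\log\min\{n,\,2/\epsilon\})}$.
\end{theorem}

This time bound is polynomial for each fixed $\epsilon$.
The ratio is at most $3+4\epsilon$ when $\opt\ge1$, which is the normalization used in the proof in~\cite{CTW}.
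When $\opt<1$, their rescaling turns $\epsilon$ into $\epsilon/\opt$, and we do not claim the ratio $3+4\epsilon$ for the unscaled $\epsilon$.

\begin{theorem}[Polynomial-Time Approximation]\label{th:poly}
The $(1,\epsilon)$-restricted allocation problem has a $5$-approximation algorithm whose running time is a polynomial of degree independent of $\epsilon$.
\end{theorem}

Since $5<3+2\sqrt2$, this contains both parts of the polynomial-time theorem of~\cite{CTW}.
The algorithms of~\cite{AKS,CTW,CM,DRZ} keep a stack of layers, postpone updates until a layer can be collapsed, and must work out which matched agents the new ones replace.
Our procedure has none of these parts.
It removes the edges that are in its way, calls itself, and puts back those that are still useful.
The only outside facts we use are the integrality of flows, polynomial algorithms for flows and linear programs, and the basic properties of transversal and dual matroids.

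\subsection{Other Related Work}

\paragraph{Integrality Gaps.}
Using topological connectivity, Haxell and Szab\'o~\cite{HS} bounded the gap for general weights by $3.534$, and improved the bound $3$ for most $(1,\epsilon)$-restricted instances.
Boehmer and Huang~\cite{BH} lowered the general bound to $3.4$.
The count behind Theorem~\ref{th:gap}, that two intersecting $r$-sets cover at most $2r-1$ items, is the one in~\cite{Hax95,CTW}.
The closest relatives of Lemma~\ref{lem:aug} are the inductive proofs of Haxell's theorem on independent transversals (see~\cite{Hax11} and~\cite[Section~7]{Rab}).
They also discard everything in conflict with two conflicting choices.
Our version needs no merging of classes and no edge-minimal conflict graph, because it does not prescribe which agent is matched next.

\paragraph{Algorithms.}
Reserving larger bundles than needed, and obtaining polynomial time from geometric growth, are ideas of~\cite{AKS}.
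Encoding the heavy items by a dual matroid is due to Davies, Rothvoss and Zhang~\cite{DRZ}, and Lemma~\ref{lem:unspanned} is an integral form of their expansion argument.
Cheng and Mao~\cite{CM} achieve ratio $4+\eta$ for general weights and any fixed $\eta>0$.
The two rules in Section~\ref{sec:rec} correspond to the two extremes between which their algorithm interpolates.
Bamas et al.~\cite{BLMRS} achieve $4+\eta$ for a two-valued polymatroid generalization, also by a recursive local search.
So the ratio in Theorem~\ref{th:poly} is not new, and our contribution is the proof.
A remark in Section~\ref{sec:poly} recovers $4+\eta$ for $(1,\epsilon)$-restricted instances.

\section{Integrality Gap for Configuration LP}\label{sec:gap}

An \emph{edge} is a pair $(i,S)$ with $S\subseteq B_i$.
It is \emph{heavy} if $S$ is one heavy item, and it is a \emph{$p$-edge} if $S$ consists of $p$ light items.
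For an edge or a set of edges $F$, let $A(F)$ and $B(F)$ be its agents and its items.
We say that $F$ \emph{avoids} $W\subseteq B$ if $B(F)\cap W=\emptyset$.
An edge \emph{blocks} another if they share an item.
A \emph{matching} is a set of edges with distinct agents and disjoint item sets.
We write $F+e$ and $F-e$ for adding and removing one element.

\paragraph{Assumption on $T$.}
Large targets are handled by additive rounding, as in~\cite{BD}.

\begin{fact}[Large Targets]\label{fact:large}
From a solution of the assignment-LP with target $T\ge3$, a $\frac T3$-allocation can be computed in polynomial time.
\end{fact}
\begin{proof}
Suppose agent $i$ fractionally receives $h_i$ heavy and $l_i$ light items of $B_i$.
By integrality of flows, applied to each type of item, we can give every agent $\lfloor h_i\rfloor$ heavy and $\lfloor l_i\rfloor$ light items of $B_i$.
Their weight is at least $T-2\ge T/3$.
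\end{proof}

So let $x$ be a solution of $\clp(T)$ with $0<T<3$.
Put $k=\lceil T/\epsilon\rceil$ and $r=\lceil k/3\rceil$, so that $k\ge3r-2$.
In this section all edges are heavy edges or $r$-edges.
Both kinds have weight at least $T/3$, so it suffices to find a matching that covers $A$.

\subsection{Finding One Edge}

Give each heavy item the cost $c(j)=1$ and each light item the cost $c(j)=\frac1{2r-1}$, and let $c(W)=\sum_{j\in W}c(j)$.
Two edges that share an item cover either one heavy item or at most $2r-1$ light items. Hence
\begin{equation}\label{eq:pair}
c\big(B(e)\cup B(f)\big)\le1\qquad\text{whenever $f$ blocks $e$.}
\end{equation}

\begin{lemma}[Available Edge]\label{lem:edge}
If $U\subseteq A$ and $W\subseteq B$ satisfy $c(W)<|U|$, then some agent of $U$ has an edge that avoids $W$.
\end{lemma}
\begin{proof}
Suppose not, and let $i\in U$ and $S\in C(i,T)$.
If $S$ contains a heavy item, that item is in $W$.
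Otherwise $S$ has at least $3r-2$ light items, and at most $r-1$ of them are outside $W$.
In both cases $c(S\cap W)\ge1$. This gives the contradiction
\[
|U|\le\sum_{i\in U}\sum_{S\in C(i,T)}x_{i,S}\,c(S\cap W)
\le\sum_{j\in W}c(j)\sum_{i,S:\,j\in S}x_{i,S}\le c(W).
\]
\end{proof}

\subsection{Finding a Perfect Matching}

\begin{lemma}[Augmentation]\label{lem:aug}
Let $M$ be a matching and let $W\subseteq B$ satisfy $c(W)<n-|M|$.
Then there is a matching $M'$ that covers $A(M)$ and exactly one more agent, such that $M'\setminus M$ avoids $W$.
\end{lemma}
\begin{proof}
We use induction on $|M|$.
By Lemma~\ref{lem:edge}, some agent outside $A(M)$ has an edge $e$ that avoids $W$.
Among the matchings $N$ such that $A(N)=A(M)$ and $N\setminus M$ avoids $W$, choose one with the fewest edges blocking $e$.
If no edge of $N$ blocks $e$, as is the case when $M=\emptyset$, take $M'=N+e$.
Otherwise let $f\in N$ block $e$, and put $W'=W\cup B(e)\cup B(f)$.
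By~\eqref{eq:pair},
\[
c(W')\le c(W)+1<n-|N-f|.
\]
By induction there is a matching $N'$ that covers $A(N-f)$ and exactly one more agent $i$, and whose edges outside $N-f$ avoid $W'$.
In particular, $N'\setminus M$ avoids $W$, no edge of $N'$ blocks $f$, and $N'$ has fewer edges blocking $e$ than $N$ has.
By the choice of $N$, the agent $i$ is therefore not the agent of $f$.
So $M'=N'+f$ is the required matching.
\end{proof}

\begin{proofof}{Theorem~\ref{th:gap}}
For $T\ge3$ use Fact~\ref{fact:large}.
For $0<T<3$, start from the empty matching and apply Lemma~\ref{lem:aug} $n$ times with $W=\emptyset$.
\end{proofof}

\section{Recursive Augmentation}\label{sec:rec}

The induction above adds one unmatched agent at each level, so its depth can be linear.
We now treat many edges $e$ together, so that the number of unmatched agents grows geometrically.

Call a positive integer $k$ \emph{achievable} if some allocation gives every agent $i$ a heavy item or $k$ light items of $B_i$.
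In this section we assume that $k$ is achievable, and we compute an allocation that achieves a smaller number $r\ge1$.
Put $q=2r-1$.

\subsection{The Matroid of Heavy Items}

From now on edges contain only light items.
For $U\subseteq A$, let $\nu(U)$ be the largest number of agents of $U$ that can be matched to heavy items they are interested in.
The \emph{deficiency} of a set $F$ of edges is
\[
d(F)=|A\setminus A(F)|-\nu(A\setminus A(F)).
\]
It counts the agents that are served neither by $F$ nor by a heavy item.
Our goal is a matching of $r$-edges with deficiency $0$.

The function $\nu$ is the rank function of a transversal matroid on $A$.
The dual matroid has rank function $\rho(U)=|U|+\nu(A\setminus U)-\nu(A)$; see~\cite[Chapter~39]{Sch}.
Thus $d(F)=\rho(A)-\rho(A(F))$.
We regard each edge as a parallel copy of its agent in the dual matroid, and use the words \emph{independent} and \emph{span} in this sense.
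So $d(F+e)$ equals $d(F)$ if $F$ spans $e$, and $d(F)-1$ otherwise.
If $M$ is independent, then its agents are distinct, and $d(M\setminus Y)=d(M)+|Y|$ for all $Y\subseteq M$.

To \emph{offer} an edge $e$ to an independent set $M$ is to add $e$ unless $M$ already spans it.
Afterwards $M$ is still independent and spans $e$.

\begin{lemma}[Unspanned Edge]\label{lem:unspanned}
If $1\le p\le k$ and $|W|<(k-p+1)\,d(F)$, then some $p$-edge avoids $W$ and is not spanned by $F$.
\end{lemma}
\begin{proof}
Since $k$ is achievable, some matching of $k$-edges has deficiency $0$.
At least $d(F)$ of its edges are not spanned by $F$.
They are disjoint, so one of them has at most $k-p$ items in $W$.
Keep $p$ of its other items.
\end{proof}

\subsection{The Procedure}

The procedure has parameters $p\in\{r,q\}$ and $\delta\in(0,\frac13)$, which must satisfy
\begin{equation}\label{eq:slack}
(k-p+1)(1-3\delta)\ge(1+4\delta)\,q.
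\end{equation}
It maintains a matching $M$ of $r$-edges and a set $X$ of \emph{reserved} $p$-edges, which play the part of $e$ in Lemma~\ref{lem:aug}.
At the start of each step, let
\[
Y=\{f\in M: f\text{ blocks an edge of }X\},\qquad W'=W\cup B(X)\cup B(Y).
\]
The edges that may be reserved are given by one of two rules.
\begin{itemize}
\item \emph{Narrow rule:} $p=r$, and a $p$-edge is \emph{admissible} if it avoids $W'$.
\item \emph{Wide rule:} $p=q$, and a $p$-edge is \emph{admissible} if it avoids $W\cup B(X)$.
\end{itemize}

\paragraph{Procedure $\aug(M,W)$.}
Set $D=d(M)$ and $X=\emptyset$.
While $d(M)>(1-\delta^2)D$, perform the first of the following steps that applies.
Then return $M$.
\begin{description}
\item[Reserve.] If $d(M\cup X)>(1-3\delta)D$ and some admissible edge is not spanned by $M\cup X$, add one such edge to $X$.
\item[Insert.] If some $e\in X$ has $r$ items outside $B(M)$, delete $e$ from $X$, and offer to $M$ the $r$-edge formed by the agent of $e$ and these items.
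\item[Recurse.] Replace $M$ by $\aug(M\setminus Y,W')$. Then offer the removed edges $Y$ to $M$, one at a time.
\end{description}
Apart from the recursive call, each step takes polynomial time, since $d$ is computed by bipartite matching and whether an edge is spanned depends only on its agent.

\subsection{Invariants and Properties}

\begin{definition}[Valid Call]
The call $\aug(M,W)$ has \emph{size} $D=d(M)$.
It is \emph{valid} if $M$ is an independent matching of $r$-edges that avoids $W$, $D\ge1$, and $|W|\le(1+\delta)qD$.
\end{definition}

We measure progress within a call by $\Phi=d(M)+|Y|=d(M\setminus Y)$.

\begin{lemma}[Correctness and Growth]\label{lem:main}
A valid call of size $D$ terminates.
It returns an independent matching of $r$-edges that avoids $W$, spans the input matching, and has deficiency at most $(1-\delta^2)D$. Moreover:
\begin{enumerate}
\item[(a)] Each Recurse step makes a valid call of size $\Phi>(1+\delta)D$, and reduces $\Phi$ to at most $(1-\delta^2)\Phi$.
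\item[(b)] There are at most $D$ Reserve steps, and each raises $\Phi$ by at most $\min\{p,n\}$. There are at most $D$ Insert steps, and none raises $\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sizes are at most $n$, so we may use downward induction on $D$.
We show that every step preserves three invariants.
\begin{enumerate}
\item[(i)] $M$ is an independent matching, the edges of $X$ have disjoint item sets, and $M\cup X$ avoids $W$.
\item[(ii)] The spans of $M$ and of $M\cup X$ do not shrink.
\item[(iii)] While an edge is in $X$, it acquires no new blocking edge in $M$.
\end{enumerate}
This is immediate for Reserve.
It holds for Insert because the offered edge has the agent of $e$ and uses only free items of $e$.
Now consider a Recurse step.

\emph{Few items become forbidden.}
Since Insert does not apply, every edge of $X$ has at most $r-1$ items outside $B(Y)$.
We claim that $|X|\le|Y|$.
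Under the wide rule, each edge of $X$ contains at least $r$ of the $r|Y|$ items of $B(Y)$, which proves the claim.
Under the narrow rule, each edge of $X$ has a blocking edge in $Y$.
No two have the same one, by (iii) and because the later of the two avoided $B(Y)$ when it was reserved.
So the claim holds again, and
\begin{equation}\label{eq:items}
|W'|\le|W|+(r-1)|X|+r|Y|\le q\big((1+\delta)D+|Y|\big).
\end{equation}

\emph{Many edges are removed.}
We claim that $|Y|>2\delta D$.
If $d(M\cup X)\le(1-3\delta)D$, then
\[
|Y|\ge|X|\ge d(M)-d(M\cup X)>(3\delta-\delta^2)D>2\delta D.
\]
Otherwise, since Reserve does not apply, $M\cup X$ spans every $p$-edge that avoids $W'$.
Lemma~\ref{lem:unspanned} and~\eqref{eq:slack} then give $|W'|\ge(1+4\delta)qD$, and~\eqref{eq:items} gives $|Y|\ge3\delta D$.

\emph{The recursive call is valid.}
The matching $M\setminus Y$ is independent and avoids $W'$.
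Its deficiency is $\Phi>(1-\delta^2)D+|Y|>(1+\delta)D$.
Since $\delta|Y|>2\delta^2D>(1+\delta)\delta^2D$, we also have
\[
(1+\delta)\Phi>(1+\delta)D-(1+\delta)\delta^2D+|Y|+\delta|Y|>(1+\delta)D+|Y|.
\]
By~\eqref{eq:items}, $|W'|\le(1+\delta)q\Phi$, as required.

\emph{The step makes progress.}
By induction, the call returns an independent matching that avoids $W'$, spans $M\setminus Y$, and has deficiency at most $(1-\delta^2)\Phi$.
It shares no item with $X$ or $Y$, so (i)--(iii) hold once the edges of $Y$ have been offered.
Each edge that is put back lowers the deficiency by one and adds one blocking edge.
So the new value of $\Phi$ is the deficiency of the returned matching, which proves~(a).

A Reserve step lowers $d(M\cup X)$ by one.
This quantity starts at $D$ and by (ii) never rises, so there are at most $D$ Reserve steps, and hence at most $D$ Insert steps.
A reserved edge has at most $\min\{p,n\}$ blocking edges in $M$, and Insert raises neither $d(M)$ nor $|Y|$.
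This proves~(b).
As $\Phi$ is a nonnegative integer, (a) and (b) imply termination.
The output has the stated properties by (i), (ii) and the loop condition.
\end{proof}

\paragraph{The Full Algorithm.}
Start from $M=\emptyset$, and replace $M$ by $\aug(M,\emptyset)$ until $d(M)=0$.
This takes at most $n$ valid top-level calls.
Matching the remaining agents to heavy items then achieves $r$.
Note that $r=1$ can also be achieved directly, by a bipartite matching between agents and items.

\begin{fact}[Guessing $k$]\label{fact:guess}
Suppose that $\opt>0$, and that for every achievable $k\le\min\{m,\lceil3/\epsilon\rceil\}$ we can achieve some $r(k)\ge1$ in time $\tau$.
Then in time $m\tau$ plus a polynomial we obtain the ratio $\max\{3,k^*/r(k^*)\}$, where $k^*=\lceil\opt/\epsilon\rceil$.
If $k^*$ is outside the above range, we obtain the ratio $3$.
\end{fact}
\begin{proof}
If $\opt\ge3$, solve the assignment-LP and use Fact~\ref{fact:large}.
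Otherwise one heavy item is worth more than $\opt/3$, and $k^*\le\lceil3/\epsilon\rceil$ is achievable.
If $k^*>m$, all agents can be matched to heavy items.
If $k^*\le m$, the run with $k=k^*$ gives each agent a heavy item or weight $r(k^*)\epsilon\ge\frac{r(k^*)}{k^*}\opt$.
We try all these options and all $k$ in the range, stop any run that exceeds time $\tau$, and output the best allocation found.
\end{proof}

\section{Quasi-Polynomial-Time Approximation Algorithm}\label{sec:quasi}

\begin{proofof}{Theorem~\ref{th:quasi}}
For $k=1$ achieve $r=1$ directly.
For $k\ge2$ use the narrow rule with $r=\lfloor\frac{k+1}3\rfloor$ and $\delta=\frac1{14r}$.
Since $k\ge3r-1$,
\[
(k-r+1)(1-3\delta)\ge2r-\tfrac37>2r-1+\tfrac47>(1+4\delta)q,
\]
so~\eqref{eq:slack} holds.
Also $k\le3r+1\le4r$, so $k/r\le3+1/r\le3+4/k$.
Fact~\ref{fact:guess} gives the ratio $3+4\epsilon/\opt$.

Consider a call of size $D$.
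By Lemma~\ref{lem:main}, $\Phi$ starts at $D$ and rises by at most $D\min\{r,n\}$ in total, while each Recurse step lowers it by at least $\max\{\delta^2D,1\}$.
So the call has at most $b=\min\{(r+1)/\delta^2,\,n(n+1)\}$ children.
The depth of the recursion is at most $\log_{1+\delta}n=O(r\log n)$.
Hence there are $n^{O(r\log b)}$ calls in all, and the time bound follows from $r=O(1/\epsilon)$.
\end{proofof}

\section{Polynomial-Time Approximation Algorithm}\label{sec:poly}

\begin{lemma}[Few Calls]\label{lem:calls}
Under the wide rule, the algorithm makes $n^{O(1/\delta^2)}$ calls.
\end{lemma}
\begin{proof}
We first show that in every call the Reserve steps precede all other steps.
As long as only Reserve steps have occurred, $d(M\cup X)=D-|X|$.
If this exceeds $(1-3\delta)D$, then $|X|<3\delta D$, and by~\eqref{eq:slack}
\[
|W\cup B(X)|<(1+4\delta)qD<(k-p+1)\,d(M\cup X).
\]
So by Lemma~\ref{lem:unspanned}, Reserve applies until $d(M\cup X)\le(1-3\delta)D$.
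Since $d(M\cup X)$ never rises, it does not apply again.

Define the \emph{scale} of a call of size $D$ to be $\lfloor\log_{1+\delta^2}D\rfloor$.
By Lemma~\ref{lem:main}, a child has a larger scale than its parent.
No Reserve step occurs between two children of a call, so each child has at most $1-\delta^2$ times the size of the previous one.
Thus siblings have different scales.
It follows that, within one top-level call, a call is determined by the \emph{set} of scales on the path leading to it.
There are at most $2^{1+\log_{1+\delta^2}n}$ such sets, and at most $n$ top-level calls.
\end{proof}

\begin{proofof}{Theorem~\ref{th:poly}}
Let $r=\lceil k/5\rceil$.
If $r=1$, achieve it directly.
If $r\ge2$, use the wide rule with $\delta=\frac1{24}$.
Since $k\ge5r-4$, we have $k-p+1\ge3r-2\ge\frac43q$, which is~\eqref{eq:slack} for this $\delta$.
The running time is polynomial by Lemmas~\ref{lem:main} and~\ref{lem:calls}, and Fact~\ref{fact:guess} gives the ratio $5$.
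\end{proofof}

\paragraph{Approximation Ratio.}
For any fixed $\eta\in(0,1]$, the choice $r=\lceil k/(4+\eta)\rceil$ gives the ratio $4+\eta$ in polynomial time.
If $r\ge6/\eta$, use the wide rule with $\delta=\eta/32$.
Here~\eqref{eq:slack} holds because $k-p+1>(2+\eta)(r-1)\ge(1+\frac\eta4)q$.
If $2\le r<6/\eta$, then $k\ge4r-3\ge3r-1$, and the narrow rule makes $n^{O(r\log r)}$ calls, as in Section~\ref{sec:quasi}.
The case $r=1$ is again direct.

\end{document}
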